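\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
\Large\bf Reciprocal polyhedral figures, spanning trees and\\ inversive geometry of BKP lattices
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Konopelchenko and Schief showed that Maxwell's reciprocal triangles obey a M\"obius invariant 8-point relation, the discrete Schwarzian BKP equation, and asked whether this behaviour is generic. Here, the question is answered for all polyhedral graphs. Reciprocal figures with $|E|$ edges are shown to satisfy an explicit $(|E|+2)$-point relation which is invariant under independent M\"obius transformations of the two figures. This relation is irreducible, generates all polynomial relations between the vertices and may be solved by iterating the Schwarzian BKP equation. However, the tetrahedron is the only polyhedral type whose reciprocal figures all obey a multi-ratio relation, and the only one whose generic figures lie in a BKP lattice. For the infinite family of zonotopal types, which includes the octahedron and the icosahedron, a rank criterion singles out the figures which extend to BKP lattices.
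\end{abstract}

\section{Introduction}

A plane framework in equilibrium may be drawn together with a second figure whose edges represent the forces in its bars. This construction, which Maxwell turned into the theory of reciprocal figures \cite{Max}, served generations of engineers and lives on in rigidity theory \cite{Izm}. Discrete integrable systems have a quite different origin. Among them, Miwa's discrete BKP equation occupies a central place. It generates a hierarchy of soliton equations \cite{Miwa}, is consistent on lattices of any dimension \cite{ABS,BS} and governs the star-triangle transformation of electrical networks \cite{Kas}.

The two subjects were brought together by Konopelchenko and Schief \cite{KS}. They proved that `reciprocal triangles', that is reciprocal figures with the graph $K_4$ of a tetrahedron, satisfy the 8-point relation
\begin{equation}\label{eight}
 Q(\Phi_1,\Phi_2,\Phi_3,\Phi_{123})=Q(\Phi_{23},\Phi_{13},\Phi_{12},\Phi),
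\end{equation}
where $Q$ is the cross-ratio, and they identified (\ref{eight}) as the discrete Schwarzian BKP equation. They also found cross-ratio or multi-ratio relations, and integrable lattices, for a figure with six vertices and ten edges and for a special class of octahedral figures. Their paper ends with two questions. Are such relations, and the attendant link with inversive geometry, generic to reciprocal figures? How far can reciprocal figures be extended to integrable lattices of other combinatorics? King and Schief \cite{KiS} went on to attach multi-ratios to tetrahedra, octahedra and cubo-octahedra, and Affolter \cite{Aff} placed lattices of reciprocal figures in the setting of cluster algebras. We know of no treatment of a general graph.

Here, the first question is settled for every polyhedral graph $G$, and its two halves turn out to have opposite answers. {\em The link with inversive geometry is universal.} There is an explicit polynomial $R_G$ in the vertices of the two figures which vanishes on all reciprocal figures and is covariant under independent M\"obius transformations (Theorems \ref{Trel} and \ref{Tmob}). It is irreducible, and every polynomial which vanishes on all reciprocal figures is a multiple of it (Theorem \ref{Tmain}). For $K_4$, the equation $R_G=0$ is (\ref{eight}). {\em Multi-ratio relations are exceptional.} Unless $G=K_4$, no non-constant rational function of one figure equals a rational function of the other (Theorem \ref{Tsep}).

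As regards the second question, every equation $R_G=0$ is solved by finitely many Schwarzian BKP steps (Theorem \ref{Tred}). Nevertheless, generic figures of a polyhedral type other than $K_4$ lie in no BKP lattice of any dimension (Theorem \ref{Tobs}). We conclude with a criterion which selects the special figures that do, for every zonotopal type (Theorem \ref{Tzon}). The tetrahedral and octahedral classes of \cite{KS} are its first two cases.

Several ideas are borrowed. Determinants built from differences of points, and their expansion in trees and forests, were used by Affolter, de Tili\`ere and Melotti \cite{ATM} to solve the discrete Schwarzian KP equation. Denham, Schulze and Walther \cite{DSW} proved that the edge weights for which the Laplacian of a 3-connected graph has corank at least three form an irreducible variety (see also \cite{CGT}). That result concerns stresses rather than vertices and is not used below, but our induction rests, like theirs, on Tutte's wheel theorem. Section 8 draws on the theory of planar networks \cite{CIM,Joh,LP}, on their zigzag monodromies \cite{GK} and on the relation between the BKP equation and rhombus tilings \cite{HS}.

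\section{Reciprocal figures, dilations and the stress matrix}

Let $G$ be a connected graph drawn on the oriented sphere, with sets $V,E,F$ of vertices, edges and faces, so that $|V|+|F|=|E|+2$. The number of edges at a vertex $v$ or around a face $f$ is denoted by $d_v$ or $d_f$. We call $G$ {\em polyhedral} if it is simple and 3-connected. We call it {\em admissible} if it is loopless and 2-connected with $|V|,|F|\geq3$. Both classes are closed under passage to the dual graph $G^*$. If $G$ is polyhedral then the deletion $G-e$ and the contraction $G/e$ are admissible for every edge $e$.

A {\em pair of figures} of type $G$ consists of points $p_v\in\C$, $v\in V$, and $q_f\in\C$, $f\in F$. We orient the edges arbitrarily and set
\[
 dp_e=p_{\rm head}-p_{\rm tail},\qquad dq_e=q_{\rm left}-q_{\rm right}.
\]
These are the corresponding edges of the two figures.

\begin{definition}{\bf (Reciprocal figures).}
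A pair $(p,q)$ is {\em proper} if $dp_e\,dq_e\neq0$ for all $e$. Its {\em dilations} are then $\omega_e=dq_e/dp_e$. A proper pair is {\em reciprocal} if all dilations are real and the points $p_v$ are not collinear.
\end{definition}

This is Maxwell's requirement that corresponding edges be parallel, and it is symmetric in $p$ and $q$. With a proper pair we associate the linear system
\begin{equation}\label{lin}
 dy_e=\omega_e\,dx_e,\qquad x\in\C^V,\quad y\in\C^F,
\end{equation}
and the symmetric {\em stress matrix} $L$ defined by
\[
 (Lx)_v=\sum_{e=vw}\omega_e(x_v-x_w).
\]
Since the sphere is simply connected, $x$ extends to a solution of (\ref{lin}) if and only if $Lx=0$, and $y$ is then unique up to a constant. Hence the solution space has dimension $\kappa+1$, where $\kappa=\dim\ker L$ will be called the {\em corank} of the pair.

The kernel of $L$ always contains the constant vector $\mathbf 1$ and $p$, so that $\kappa\geq2$. For a reciprocal pair, $L$ is real and the kernel also contains $\bar p$. The vectors $\mathbf 1,p,\bar p$ are independent because the points are not collinear. Thus, {\em reciprocal figures have corank at least three}.

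Conversely, if $\kappa\geq3$ then (\ref{lin}) has a solution $(x,y)$ with $\mathbf 1,p,x$ independent. The points $(p_v,x_v)$ and $(q_f,y_f)$ then form two non-collinear figures in $\C^2$ with parallel edges. Accordingly, $\kappa\geq3$ says precisely that $(p,q)$ is a projection of reciprocal figures in the complexified plane.

\section{Spanning trees and an $(|E|+2)$-point relation}

Let $G$ be admissible. To any set $A$ of edges we assign the weight
\[
 w(A)=\prod_{e\in A}dq_e\prod_{e\notin A}dp_e .
\]
For distinct vertices $u,v$, let $N_{uv}$ be the sum of $w(A)$ over the spanning forests $A$ with two components, one containing $u$ and the other $v$. For proper pairs, the matrix-tree theorem \cite{Cha} gives
\begin{equation}\label{Nuv}
 N_{uv}=\det L^{uv}\prod_{e}dp_e ,
\end{equation}
where $L^{uv}$ is $L$ without the rows and columns $u,v$.

The bilinear form of $L$ descends to the quotient $\C^V/\langle\mathbf 1,p\rangle$. If $p_u\neq p_v$ then the unit vectors of the remaining vertices form a basis of this quotient, with Gram matrix $L^{uv}$. Together with $\mathbf 1$ and $p$, these vectors have determinant $\pm(p_u-p_v)$. It follows that $\det L^{uv}/(p_u-p_v)^2$ does not depend on $u$ and $v$. Hence
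\[
 N_{uv}\,(p_{u'}-p_{v'})^2=N_{u'v'}\,(p_u-p_v)^2
\]
identically. Since $|V|\geq3$, we may choose $\{u',v'\}\neq\{u,v\}$, and the two squares are then coprime. Therefore
\begin{equation}\label{R}
 R_G(p,q)=\frac{N_{uv}}{(p_u-p_v)^2}
\end{equation}
is a polynomial with integer coefficients, independent of $u$ and $v$. Only its sign depends on the orientation of the edges. It is homogeneous of degree $|F|-2$ in $p$ and $|V|-2$ in $q$. For a proper pair, it vanishes exactly when the form on the quotient is degenerate.

If $u$ and $v$ are joined by an edge $e$ then the forests in $N_{uv}$ are the sets $T-e$, where $T$ is a spanning tree containing $e$. We have thus arrived at the following theorem:

\begin{theorem}\label{Trel}{\bf (The $(|E|+2)$-point relation).}
For any admissible graph $G$, the expression
\begin{equation}\label{tree}
 R_G(p,q)=\frac1{dp_e\,dq_e}\sum_{T\ni e}w(T),
\end{equation}
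summed over the spanning trees containing $e$, is a polynomial which does not depend on $e$. A proper pair satisfies $R_G=0$ if and only if $\kappa\geq3$. In particular, all reciprocal figures of type $G$ satisfy $R_G=0$.
\end{theorem}

Three properties of $R_G$ will be needed. The first is {\em duality}. The sum of $w(T)$ over all spanning trees vanishes, by the matrix-tree theorem and $\kappa\geq2$. Up to sign, the sum in (\ref{tree}) may therefore be taken over the trees which avoid $e$. Their complements are the spanning trees of $G^*$ which contain $e$, whence
\begin{equation}\label{dual}
 R_{G^*}(q,p)=\pm R_G(p,q).
\end{equation}

The second is {\em deletion and contraction}. If $dq_e=0$ then the forests containing $e$ drop out of $N_{uv}$, while all others carry the factor $dp_e$. Together with (\ref{dual}), this yields
\begin{equation}\label{dc}
 R_G\big|_{dq_e=0}=dp_e\,R_{G-e},\qquad R_G\big|_{dp_e=0}=\pm dq_e\,R_{G/e},
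\end{equation}
whenever the smaller graph is admissible. If $e$ and another edge bound a two-sided face then $L$ involves only the sum of their dilations. In this case, (\ref{Nuv}) gives, without any restriction,
\begin{equation}\label{par}
 R_G=dp_e\,R_{G-e},
\end{equation}
where the point belonging to the two-sided face is discarded.

The third property is that $R_G$ is not the zero polynomial. Indeed, fix an edge $e=uv$. Since $G$ is 2-connected, there are distinct real numbers $p_w$, least at $u$ and greatest at $v$, such that every other vertex has both a lower and a higher neighbour \cite{LEC}. Every edge then lies on an increasing path from $u$ to $v$. Send a unit flow along each such path other than $e$ and return the total through $e$. The resulting circulation is $dq$ for some $q$, and all dilations except $\omega_e$ are positive. The matrix $L^{uv}$ does not involve $\omega_e$ and is therefore positive definite, so that $R_G(p,q)\neq0$. In view of (\ref{dc}), we obtain:

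\begin{lemma}\label{Lnz}
If $G$ is admissible then $R_G\neq0$. If $G$ is polyhedral then none of the differences $dp_e$, $dq_e$ divides $R_G$.
\end{lemma}

\section{Inversive geometry of reciprocal figures}

Let us subject the first figure alone to a M\"obius transformation
\[
 \tilde p_v=\frac{\alpha p_v+\beta}{D_v},\qquad D_v=\gamma p_v+\delta,\qquad \alpha\delta-\beta\gamma=1.
\]
For an edge $e=vw$ we have $d\tilde p_e=dp_e/(D_vD_w)$ and so $\tilde\omega_e=D_vD_w\omega_e$. The vector $(D_v)$ lies in $\ker L$. Hence the diagonal entries of the new stress matrix are
\[
 \tilde L_{vv}=D_v\sum_{e=vw}\omega_eD_w=D_v^2L_{vv},
\]
and $\tilde L_{vw}=D_vL_{vw}D_w$ for all $v,w$. This is the familiar rule by which stresses change under projective maps (cf.\ \cite{Izm}). It shows that the corank is preserved, and insertion into (\ref{Nuv}), (\ref{R}) produces
\begin{equation}\label{cov}
 R_G(\tilde p,q)=R_G(p,q)\prod_{v}D_v^{\,2-d_v}.
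\end{equation}

For $\tilde p=-1/p$, this identity shows that the degree of $R_G$ in $p_v$ is at most $d_v-2$. If it were smaller then $p_v$ would divide $R_G$, which is impossible for a non-zero polynomial invariant under translations. By (\ref{dual}), the same statements hold for $q$.

\begin{theorem}\label{Tmob}{\bf (Inversive invariance).}
The relation $R_G=0$ is preserved by independent M\"obius transformations of the two figures and by their simultaneous complex conjugation. The polynomial $R_G$ has degree exactly $d_v-2$ in $p_v$ and $d_f-2$ in $q_f$.
\end{theorem}

As an illustration, consider the wheel $W_n$, $n\geq3$, with hub $p_0$ and rim $p_1,\ldots,p_n$. Let $q_0$ belong to the outer face and $q_i$ to the triangle on the rim edge $(i,i+1)$, with rim indices taken modulo $n$. Only the forests without spokes contribute to the coefficient of $p_0^n$ in $N_{01}$. Hence the coefficient of $p_0^{n-2}$ in $R_{W_n}$ is
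\[
 \pm\sum_i(p_{i+1}-p_i)\prod_{j\neq0,i}(q_j-q_0).
\]
On applying (\ref{cov}) to $\tilde p=-1/(p-c)$ and letting $c\to p_0$, we find that
\begin{equation}\label{wheel}
\begin{gathered}
 R_{W_n}=\pm\prod_{i=1}^n(p_i-p_0)(q_i-q_0)\;\sum_{i=1}^n(x_{i+1}-x_i)\,y_i,\\
 x_i=\frac1{p_i-p_0},\qquad y_i=\frac1{q_i-q_0}.
\end{gathered}
\end{equation}
For $W_3=K_4$, the sum vanishes when $(x_1-x_2)/(x_2-x_3)=(y_2-y_3)/(y_3-y_1)$. This is the 8-point relation $Q(p_1,p_2,p_3,p_0)=Q(q_2,q_3,q_1,q_0)$.

If $G$ arises by gluing admissible graphs $G_1,G_2$ along an edge $uv$ which is then erased, the matrix $L^{uv}$ is block diagonal and $R_G=\pm R_{G_1}R_{G_2}$. The figure with ten edges in \cite{KS} is glued in this way from two tetrahedra, and the two factors are its two cross-ratio relations. It is shown next that no such splitting occurs for polyhedral graphs.

\section{Irreducibility. An algebraic characterization}

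We use Tutte's wheel theorem \cite{Tut61} in the following form: a polyhedral graph which is not a wheel has an edge $e$ such that $G-e$ or $G/e$ is polyhedral.

\begin{theorem}\label{Tmain}{\bf (Algebraic description of reciprocal figures).}
If $G$ is polyhedral then $R_G$ is irreducible over $\C$. A polynomial in $p$ and $q$ vanishes on all reciprocal figures of type $G$ if and only if it is a multiple of $R_G$.
\end{theorem}

\begin{pf}
We begin with the wheels. The sum in (\ref{wheel}) is a bilinear form in $x,y$ of rank $n-1\geq2$ and is therefore irreducible. It remains so in the ring $\C[p_0,q_0,x_i^{\pm1},y_i^{\pm1}]$, which is obtained from $\C[p,q]$ by inverting the edge differences $p_i-p_0$ and $q_i-q_0$. None of these divides $R_{W_n}$, by Lemma \ref{Lnz}. Hence $R_{W_n}$ is irreducible.

For any other graph we argue by induction on $|E|$. By Tutte's theorem and (\ref{dual}), we may assume that $G-e$ is polyhedral. Suppose that $R_G=AB$ with non-constant factors. These are homogeneous in $p$ and in $q$. By (\ref{dc}), their restrictions to $dq_e=0$ are non-zero, and so have unchanged degrees. The product of the restrictions is $dp_eR_{G-e}$, which has exactly two irreducible factors. Thus one restriction, that of $A$ say, is a constant multiple of $dp_e$. Then $A$ has degree zero in $q$ and equals its restriction. This contradicts Lemma \ref{Lnz}.

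It remains to show that the reciprocal figures are Zariski dense in the irreducible hypersurface $X_G=\{R_G=0\}$, which has dimension $|E|+1$. By Euler's formula, $G$ or $G^*$ has a triangular face. We may assume that $G$ has one, with vertices $a,b,c$. Prescribe the dilations of the $|E|-3$ edges outside this triangle, the points $p_a,p_b,p_c$ and one point $q_f$.

Elimination of the other vertices (the Schur complement) turns the stress matrix of these $|E|-3$ edges into that of a triangle on $a,b,c$. Assign the negatives of its three dilations to the edges $ab,bc,ca$. Then $\kappa=3$, and there is a unique solution $(p,q)$ of (\ref{lin}) with the prescribed four values. This defines a rational map $\psi$ from $\C^{|E|+1}$ to $\C^V\times\C^F$.

Now let all prescribed dilations equal $1$ and let $p_a,p_b,p_c$ be non-collinear. By Tutte's spring theorem \cite{Tut63}, $p$ is a plane embedding of $G$, so that $dp_e\neq0$ for all $e$. The graph $G-\{a,b,c\}$ is connected \cite{Tut63} and adjacent to each of $a,b,c$, so that the three dilations obtained by elimination are positive. The pair is therefore reciprocal. It remains so for all nearby data with real dilations, and these data are Zariski dense in $\C^{|E|+1}$.

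Moreover, $\psi$ is generically injective, because a proper pair determines its dilations. Hence the closure of this family of reciprocal figures has dimension $|E|+1$. It lies in $X_G$ by Theorem \ref{Trel} and therefore equals $X_G$.
\end{pf}

In the following, {\em generic} means outside a proper algebraic subset of $X_G$. The theorem guarantees that generic reciprocal figures exist, and its proof shows that they have corank three.

For $K_4$, it is shown in \cite{KS} that solutions of (\ref{eight}) are M\"obius images of real reciprocal triangles. The complexification in Section 2 cannot be avoided in this way in general. Indeed, the dilations of corank three form a set of dimension $|E|-3$, so that real reciprocal figures of corank three depend on $|E|+5$ real parameters. Seven of the twelve real parameters of two M\"obius transformations preserve reciprocity, namely those of $(p,q)\mapsto(\lambda p+\alpha,r\lambda q+\beta)$ with $r$ real. The M\"obius images thus have real dimension at most $|E|+10$. For $|E|\geq9$, this is less than the real dimension $2|E|+2$ of $X_G$.

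\section{Cross-ratio and multi-ratio relations}

The multi-ratio of a closed polygon $P=(P_0,\ldots,P_{2l-1})$ is
\[
 M(P)=\prod_{k\ {\rm even}}(P_k-P_{k+1})\Big/\prod_{k\ {\rm odd}}(P_k-P_{k+1}),
\]
and $M=Q$ for $l=2$. All the cross-ratio and multi-ratio relations between reciprocal figures in \cite{KS} equate such an expression in one figure with such an expression in the other. They are thus of the {\em separated} form $f(p)=g(q)$. A complete answer is available for relations of this form.

\begin{theorem}\label{Tsep}{\bf (Uniqueness of reciprocal triangles).}
Let $G\neq K_4$ be polyhedral, and let $f(p)$ and $g(q)$ be rational functions which agree on all reciprocal figures of type $G$ at which they are defined. Then $f$ and $g$ are constant. In particular, no non-trivial cross-ratio or multi-ratio relation holds for all these figures.
\end{theorem}

\begin{pf}
For each $q$, regard $R_G(\,\cdot\,,q)$, if non-zero, as a point in the projective space of polynomials in $p$. Let $\rho(G)$ be the dimension of the set of points so obtained. We show that $\rho(G)\geq2$, whereas a non-trivial separated relation forces $\rho(G)\leq1$.

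Restricting $q$ to $dq_e=0$ selects a subset of these points, and restricting $p$ to $dp_e=0$ is a linear projection. Neither operation increases the dimension. Hence (\ref{dc}) gives
\[
 \rho(G)\geq\rho(G-e),\qquad \rho(G)\geq\rho(G/e).
\]
By Tutte's theorem, $G$ may be reduced to a wheel $W_n$ one edge at a time through polyhedral graphs. We have $n\geq4$, since $W_3$ has six edges and no polyhedral graph has seven. By (\ref{wheel}), $R_{W_n}(\,\cdot\,,q)$ is proportional to
\[
 \sum_i(y_{i-1}-y_i)\prod_{j\neq0,i}(p_j-p_0).
\]
The $n$ products are linearly independent, and the coefficients fill a dense subset of the hyperplane on which their sum is zero. Thus $\rho(G)\geq\rho(W_n)=n-2\geq2$.

Now write $f=f_1/f_2$ and $g=g_1/g_2$. The irreducible polynomial $R_G$ depends on both $p$ and $q$, so that it divides no non-zero polynomial in one of them alone. By Theorem \ref{Tmain}, it divides $f_2g_2(f_1g_2-f_2g_1)$ and hence $f_1g_2-f_2g_1$. If $f$ is constant, it follows that $g$ is the same constant.

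Otherwise, whenever $g_2(q)\neq0$, the polynomial $R_G(\,\cdot\,,q)$ divides the non-zero polynomial $f_1-g(q)f_2$. For each value of the single number $g(q)$, this leaves finitely many possibilities up to a scalar. Hence $\rho(G)\leq1$, a contradiction.
\end{pf}

\section{Reduction to the Schwarzian BKP equation}

Although $R_G=0$ does not separate, it is still governed by the 8-point relation. We recall the combinatorial part of Steinitz's theorem \cite[Lecture 4]{Zie}. Any polyhedral graph may be reduced to $K_4$ through polyhedral graphs by steps of two mutually dual kinds. A step of the first kind replaces a trivalent vertex by a triangle on its neighbours, giving a graph $G'$, and then removes one edge from each two-sided face so created, giving a graph $G_1$. By (\ref{dual}), it suffices to follow a pair of figures through a step of this kind.

Let $v$ be the trivalent vertex, let $\omega_a,\omega_b,\omega_c$ be the dilations of the edges to its neighbours $a,b,c$, and let $\sigma$ be their sum. The numerator of $\sigma$ has degree one in $q$, while $R_G$ is irreducible of degree at least two in $q$. Hence $\sigma\neq0$ at a generic point of $X_G$. Likewise, the points $p_v$ are then pairwise distinct, as are the points $q_f$.

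Give the new edges the star-triangle dilations $\omega_{ab}=\omega_a\omega_b/\sigma$ and so on. The stress matrix of $G'$ is the Schur complement of that of $G$. The corank is therefore unchanged, and $q$ extends to the new face $f_0$ so as to give a proper pair of type $G'$.

The star and the triangle together form a graph $K_4$ in which $f_0$ lies on the opposite side of the new edges. There, the dilations of these edges are $-\omega_{ab},-\omega_{bc},-\omega_{ca}$, so that the Schur complement vanishes and the corank is three. By Theorem \ref{Trel}, the points $p_v,p_a,p_b,p_c$, the three points $q_f$ around $v$ and $q_{f_0}$ satisfy the 8-point relation.

This relation expresses $q_{f_0}$ as a M\"obius function of $p_v$. The replacement of $p_v$ by $q_{f_0}$ is thus a birational map of the ambient spaces, and it is a local isomorphism at generic points of $X_G$. It carries $X_G$ onto an irreducible hypersurface whose generic point is proper and satisfies $R_{G'}=0$. By (\ref{par}), $R_{G'}$ is a product of $R_{G_1}$ and edge differences. The hypersurface is therefore $X_{G_1}\times\C^r$, where $r\leq3$ is the number of two-sided faces. This proves:

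\begin{theorem}\label{Tred}{\bf (Solution of the $(|E|+2)$-point relation).}
For any polyhedral graph $G$, a fixed finite sequence of steps turns the generic solution of $R_G=0$ into the generic solution of the 8-point relation. Each step replaces one point by means of the 8-point relation and discards at most three points. Conversely, the generic solution of $R_G=0$ is obtained by reversing the steps, the discarded points being free parameters.
\end{theorem}

\section{BKP lattices. Petrie polygons and zonotopal figures}

A {\em BKP lattice} on a box in $\Z^N$ is a function $\Phi$ which satisfies
\begin{equation}\label{mou}
 \Phi_{ij}-\Phi=\frac{\tau_i\tau_j}{\tau\tau_{ij}}(\Phi_i-\Phi_j),\qquad i<j,
\end{equation}
where indices denote unit shifts and $\tau$ is a nowhere vanishing solution of the discrete BKP equation
\begin{equation}\label{bkp}
 \tau\tau_{ijk}=\tau_i\tau_{jk}-\tau_j\tau_{ik}+\tau_k\tau_{ij},\qquad i<j<k.
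\end{equation}
For $N=3$, these are the lattices of \cite{KS} after the change $\tau\to(-1)^{n_1n_3}\tau$.

We shall use the multidimensional consistency of this system \cite{ABS,BS} in the following form. On the cube $\{0,1\}^N$, the coefficients in (\ref{mou}) are rational functions of the $N(N-1)/2$ coefficients at the origin, which may be chosen generically. The values of $\Phi$ at the origin and its $N$ neighbours may then be prescribed freely and determine $\Phi$.

\subsection{An obstruction}

If each face of $G$ is joined to its vertices, a quadrangulation $\Gamma$ of the sphere with vertex set $V\cup F$ is obtained. Its quadrilaterals correspond to the edges of $G$. A pair $(p,q)$ is a single function $\Phi$ on $\Gamma$, and (\ref{lin}) relates the differences along the two diagonals of each quadrilateral, just as (\ref{mou}) does. We say that the pair {\em lies in a BKP lattice} if $\Gamma$ can be mapped into $\Z^N$, each quadrilateral onto an elementary square, so that $(p,q)$ is the restriction of a BKP lattice.

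By passing from each quadrilateral to the next through opposite sides, one traces out a closed {\em belt}. Its rungs $s_kt_k$ join two rims $(s_k)$ and $(t_k)$, which have even length since $\Gamma$ is bipartite. On the belt, (\ref{lin}) takes the form
\begin{equation}\label{belt}
 \Phi(t_{k+1})-\Phi(s_k)=b_k\,[\Phi(t_k)-\Phi(s_{k+1})],
\end{equation}
with $b_k$ of the form $\pm\omega_e^{\pm1}$. Each rung has one end in $V$ and one in $F$. These ends trace out a Petrie polygon $P$ of the first figure and a Petrie polygon $P'$ of the second, whose sides correspond. The `parallel' quadrilaterals and hexagons in the tetrahedral and octahedral figures of \cite{KS} are of this kind.

If $s_0\in V$ then $-b_k$ equals $(P_k-P_{k+1})/(P'_k-P'_{k+1})$ for even $k$ and the inverse of this ratio for odd $k$. Hence
\begin{equation}\label{petrie}
 \prod_kb_k=1\quad\Longleftrightarrow\quad M(P)=M(P').
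\end{equation}

Suppose that a proper pair lies in a BKP lattice. All rungs of a belt are then mapped to the same lattice direction, say $t_k=s_k+\mathbf e_i$. Put $h(s)=\tau(s+\mathbf e_i)/\tau(s)$. If $s_{k+1}=s_k\pm\mathbf e_j$ then (\ref{mou}) gives
\[
 b_k={\rm sgn}(j-i)\,\frac{h(s_k)}{h(s_{k+1})}.
\]
A closed rim uses every direction $j$ an even number of times, so that $\prod b_k=1$.

Moreover, the belt cannot cross itself, because adjacent sides of a square have different directions. The edges of $P$ are therefore distinct. If $G$ is simple, their differences $dp_e$ are pairwise non-proportional, and $M(P)$ is a non-constant function of $p$. Theorem \ref{Tsep} now yields the following:

\begin{theorem}\label{Tobs}{\bf (Generic figures and BKP lattices).}
A proper pair which lies in a BKP lattice satisfies $M(P)=M(P')$ for all its Petrie polygons. If $G\neq K_4$ is polyhedral then generic reciprocal figures of type $G$ lie in no BKP lattice of any dimension.
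\end{theorem}

\subsection{Integrable zonotopal figures}

It is therefore necessary to specialize the figures. Let $\T$ and $\T'$ be rhombus tilings of a regular $2n$-gon, $n\geq3$, each with $m=n(n-1)/2$ tiles. Gluing them along their boundaries produces a quadrangulation $\Gamma$ and hence a graph $G$, which we call {\em zonotopal of order $n$}. It has $n$ belts, one for each edge direction, and a natural map into $\{0,1\}^n$.

The surface of any three-dimensional zonotope with $n$ generators in general position is of this kind. The cube, the rhombic dodecahedron and the rhombic triacontahedron give the tetrahedron ($n=3$), the octahedron ($n=4$) and the icosahedron ($n=6$), together with their duals.

Choose a path $z_0,\ldots,z_n$ of $n$ consecutive boundary edges. The tiles of $\T$ may be added to it one at a time until the opposite boundary path is reached. The tilings correspond in this way to the reduced words $k_1\cdots k_m$ of the longest permutation of $n$ letters, up to commutations \cite{Eln}. A tile in position $k$ replaces the vertex $z_k$ of the current path by a vertex $z_k'$, and (\ref{lin}) reads
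\begin{equation}\label{sweep}
 \Phi(z_k')=\Phi(z_k)+a\,[\Phi(z_{k+1})-\Phi(z_{k-1})].
\end{equation}
The coefficient $a\neq0$ is equivalent to the dilation of the tile. Denote this linear map of $\C^{n+1}$ by $u_k(a)$ and put
\[
 A_\T=u_{k_m}(a_m)\cdots u_{k_1}(a_1).
\]
The solutions on $\T$ correspond to arbitrary data on the initial path. The solutions on $\Gamma$ correspond to the data on which $A_\T$ and $A_{\T'}$ agree. Hence
\begin{equation}\label{max}
 \kappa\leq n,\qquad\mbox{with equality if and only if}\quad A_\T=A_{\T'}.
\end{equation}
Equality means that the two tilings admit the same boundary values, whichever initial path is used.

The following is a form of a known recovery argument for planar networks \cite{CIM,Joh,LP}. A proof is included because complex coefficients are required.

\begin{lemma}\label{Lrec}
Let all coefficients on $\T$ be non-zero.

(a) For each belt of $\T$ and each of its two rims, there is a solution $\theta$ on $\T$ which vanishes on that rim and nowhere on the other. It is determined by the values $(0,\ldots,0,1)$ on a boundary path which depends only on the direction of the belt and the chosen side.

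(b) The matrix $A_\T$ determines the coefficients.
\end{lemma}

\begin{pf}
(a) Take as initial path the $n-1$ boundary edges on the chosen side, followed by a boundary rung of the belt. As tiles are added, the rung in the current path moves one place towards $z_0$ at each tile of the belt, and is unaffected by the other tiles. By (\ref{sweep}), all values preceding the far end of the rung remain zero. At each tile of the belt, the value at the far end is multiplied by a non-zero coefficient.

(b) The first tile has three vertices $z_{k-1},z_k,z_{k+1}$ on the boundary. Apply (a) to the belt with rung $z_kz_{k+1}$ and its rim through $z_{k+1}$ and $z_k'$. Then (\ref{sweep}) gives $a_1=\theta(z_k)/\theta(z_{k-1})$. The boundary values of $\theta$ depend only on $A_\T$, so that $a_1$ is determined. Next, $k_2\cdots k_m\,(n-k_1)$ is again a reduced word of the longest permutation. With the coefficients $a_2,\ldots,a_m,1$, its matrix is the known matrix $u_{n-k_1}(1)\,A_\T\,u_{k_1}(a_1)^{-1}$. Repetition of the argument determines $a_2,\ldots,a_m$.
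\end{pf}

\begin{theorem}\label{Tzon}{\bf (Zonotopal figures and BKP lattices).}
Let $G$ be zonotopal of order $n$.

(i) Every proper pair has corank $\kappa\leq n$. If $\kappa=n$ then $M(P)=M(P')$ for each of the $n$ pairs of Petrie polygons.

(ii) There is a dense Zariski open set $U$ of dilations on $\T$, each element of which is completed by unique dilations on $\T'$ such that $\kappa=n$. A proper pair whose dilations on $\T$ belong to $U$ extends to a BKP lattice on $\{0,1\}^n$ if and only if $\kappa=n$.

(iii) The real reciprocal figures which extend in this way form a family with $n(n-1)/2+2(n+1)$ real parameters.
\end{theorem}

\begin{pf}
(i) The bound is (\ref{max}). Let $\kappa=n$ and fix a belt. The solutions $\theta$ of Lemma \ref{Lrec}(a) on $\T$ and on $\T'$ have the same boundary values. They combine to a solution on $\Gamma$ with $\theta(s_k)=0$ and $\theta(t_k)\neq0$ around the whole belt. Then (\ref{belt}) gives $\theta(t_{k+1})=b_k\theta(t_k)$, so that $\prod b_k=1$ and (\ref{petrie}) applies.

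(ii) Consider the coefficients of a BKP lattice on $\{0,1\}^n$. Any two monotone paths from $(0,\ldots,0)$ to $(1,\ldots,1)$ are connected by moves across squares, and every vertex lies on such a path. A solution of (\ref{mou}) is thus determined by its values on any one of these paths. These values are arbitrary, since the solution space has dimension $n+1$. The initial and final boundary paths are monotone, so that all tilings, lifted to the cube, have the same matrix $A$.

Every square of the cube belongs to some tiling, because every covering relation in the weak order on permutations lies in a maximal chain. By Lemma \ref{Lrec}(b), the coefficients on $\T$ therefore determine all coefficients on the cube. Restriction to $\T$ is thus an injective rational map from an $m$-dimensional family to $\C^m$, and its image contains a dense open set $U$.

For data in $U$, the lattice supplies coefficients on $\T'$ with $A_{\T'}=A_\T$, and these are unique by Lemma \ref{Lrec}(b). Hence a pair with $\kappa=n$ has the coefficients of the lattice. The solution of (\ref{mou}) with the same values on the initial path then extends the pair. Conversely, a pair which extends has $A_\T=A_{\T'}$, and so $\kappa=n$.

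(iii) If the dilations on $\T$ are real then so are those on $\T'$, by uniqueness. We may also choose $n+1$ complex values on the initial path. A generic choice gives a proper pair, because every square has two consecutive sides on a monotone path, where the values are arbitrary. It also gives non-collinear points, because the real matrix $L$ has corank $n\geq3$.
\end{pf}

It follows that every BKP lattice on $\Z^n$ with real $\tau$ carries figures of every zonotopal type of order $n$, one pair in each unit cube. When non-degenerate, these are reciprocal and obey $n$ multi-ratio relations.

For $n=3$, the condition $\kappa=n$ is automatic for reciprocal figures, and reciprocal triangles are recovered. For $n=4$, it states that five points may be prescribed freely in (\ref{lin}). This is the condition imposed in \cite{KS} on octahedral figures, and (iii) returns the sixteen parameters counted there. For $n=6$, one obtains a 29-parameter family of reciprocal icosahedral and dodecahedral figures whose six pairs of Petrie decagons have equal multi-ratios.

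For types which are not zonotopal, Theorem \ref{Tobs} gives only necessary conditions for a special figure to lie in a BKP lattice. Sufficient conditions for these types, and analogues of $R_G$ on surfaces of higher genus, remain to be found.

\end{document}
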